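# Finite subset spaces and the unstable homology of holomorphs of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relative holomorph of a free product $G*F_n$ is $(G*F_n)\rtimes Aut(G*F_n;G)$, where $Aut(G*F_n;G)$ fixes $G$ pointwise. We prove that its rational homology contains, as a direct summand, the homology of the space of nonempty subsets of $BG$ with at most $n+1$ points. We deduce all relations among the Euler classes of the automorphism groups of free groups with boundaries: there are none in dimensions at most $n$, and every monomial of higher dimension vanishes. We also obtain unstable classes in dimension $n$, with trivial coefficients, for these groups and for many groups $Aut(G*F_n)$.

## 1. Introduction

Let $G_1,\dots,G_k$ be finitely generated groups, $k\ge1$, and put $P_n=G_1*\cdots*G_k*F_n$. The *relative holomorph* $Hol_n=Hol_n(G_1,\dots,G_k)$ is the subgroup of $P_n^k\rtimes Aut(P_n)$ consisting of the tuples $(w_1,\dots,w_k,\phi)$ such that
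$$\phi(g)=w_i^{-1}gw_i\qquad\text{for all } i \text{ and all } g\in G_i .$$
For $k=1$ it is isomorphic to $P_n\rtimes Aut(P_n;G_1)$. If moreover $G_1$ is trivial, it is the holomorph $F_n\rtimes Aut(F_n)$ studied by Jensen [J]. From now on the $G_i$ are nontrivial.

When each $G_i=\langle c_i\rangle$ is infinite cyclic, there is a central extension
$$1\to\mathbb Z^k\to Hol_n(\mathbb Z,\dots,\mathbb Z)\to A_{n,k}\to1. \tag{1}$$
Here $A_{n,k}\subset Aut(F_{n+k})$ consists of the automorphisms sending each $c_i$ to a conjugate of itself. These are the automorphism groups of free groups with boundaries of Jensen and Wahl [JW]. Let $e_1,\dots,e_k\in H^2(A_{n,k};\mathbb Z)$ be the Euler classes of (1).

The pure mapping class group of a genus $g$ surface with one boundary circle and $k$ punctures lies in $A_{2g,k}$, and $e_i$ restricts to $\pm\psi_i$ there. Finding the relations among the $e_i$ is thus the free group version of Faber's problem on tautological rings [F], [Lo].

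Extending automorphisms by the identity on a new free generator gives stabilization maps $Hol_n\to Hol_{n+1}$ and $A_{n,k}\to A_{n+1,k}$. They preserve the $e_i$.

For spaces $X_1,\dots,X_k$, let $E_m(X_1,\dots,X_k)$ be the space of tuples of nonempty finite subsets $U_i\subset X_i$ with $\sum|U_i|\le m$. For $k=1$ this is the finite subset space $\exp_mX$. Throughout, $\mathbb K$ is either $\mathbb Q$ or $\mathbb Z/p$ for a prime $p>n+1$.

Our results are the following.

**Theorem 1.1 (Splitting).** *There are homomorphisms*
$$H_*(E_{n+k}(BG_1,\dots,BG_k);\mathbb K)\to H_*(Hol_n;\mathbb K)\to H_*(E_{n+k}(BG_1,\dots,BG_k);\mathbb K)$$
*whose composite is the identity. They commute with stabilization and with automorphisms of the $G_i$.*

**Theorem 1.2 (Euler classes).** *For all $n\ge0$ and $k\ge1$, the map*
$$\mathbb K[e_1,\dots,e_k]\to H^*(A_{n,k};\mathbb K)$$
*is injective in cohomological dimensions at most $n$ and zero in dimensions greater than $n$.*

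**Theorem 1.3 (Unstable homology).** *Put $j=\lfloor n/2\rfloor$, and let $G$ be finitely generated with first Betti number $b>0$.*

1. *If $n$ is odd, the kernel of $H_n(Hol_n(G);\mathbb Q)\to H_n(Hol_{n+1}(G);\mathbb Q)$ has dimension at least $\binom{j+b}{j+1}$.*
2. *Suppose also that $G$ is one-ended and centerless, and that $Out(G)$ is finite. If $n\equiv3\pmod4$, then $H_n(Aut(G*F_n);\mathbb Q)\to H_n(Aut(G*F_{n+1});\mathbb Q)$ is not injective.*
3. *For $k$ infinite cyclic factors and $1\le i\le k$,*
$$\dim H_{2j+i}(Hol_n(\mathbb Z,\dots,\mathbb Z);\mathbb Q)\ \ge\ \binom{j+k}{j+i}\binom{j+i-1}{j}.$$
4. *For $n\ge1$, the stabilizer in $Aut(F_{n+1})$ of a primitive element has nonzero rational homology in dimension $2j+1$. Hence $H_{2j+1}(Aut(F_{n+1});\mathbb Q[F_{n+1}])\ne0$.*

Part (2) applies, for example, to the fundamental group of any closed hyperbolic 3-manifold with positive first Betti number.

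Hatcher and Wahl [HW] proved homology stability for groups of these kinds in dimensions up to about $n/2$. Rationally, the range is about $4n/5$ for $Aut(F_n)$ [HV] and $2n/3$ for the holomorph [J]; see also [Z]. Bridson and Vogtmann [BV, Question 29] asked where rational stability really begins. The standard unstable classes with trivial coefficients, Morita's, lie in dimension $2n-4$. Classes in dimension $n-1$ with sign coefficients are discussed in [GVW].

Theorems 1.2 and 1.3 show that for $A_{n,k}$, for the relative holomorphs in part (1), and for the groups in part (2), no rational stable range can have slope greater than one. We do not prove a matching stability theorem. We also do not settle the question for $Aut(F_n)$ itself, since for trivial $G$ the finite subset space is a point.

The second map in Theorem 1.1 is a state sum on graphs. It comes from the Frobenius algebra $\mathbb Z[h,z]/(z^2-hz)$ familiar from [BN]. Evaluating graphs attached to circles in a commutative Frobenius algebra is an idea from string topology; see [K]. Obtaining relations from a degree bound in a rank two theory follows Pandharipande, Pixton and Zvonkine [PPZ]. The first map exists because this algebra has a single defining relation, which is realized by a single graph.

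Section 2 constructs spaces of labelled graphs that compute the homology of $Hol_n$. Sections 3, 4 and 5 prove Theorems 1.1, 1.2 and 1.3.

## 2. Free products, labelled graphs, and holomorphs

A *graph of type $n$* is a finite connected graph $\Gamma$ of rank $n$ with distinct distinguished vertices $*,v_1,\dots,v_k$. Its other vertices are called *interior* and must have valence at least three. Thus
$$\#\{\text{edges}\}-\#\{\text{interior vertices}\}=n+k. \tag{2}$$
A forest in $\Gamma$ is *admissible* if none of its components contains two distinguished vertices.

Let $S=(S_1,\dots,S_k)$ be a tuple of sets, regarded as disjoint. A *labelling* $\lambda$ of $\Gamma$ assigns an element of $S_i$ to each half-edge at $v_i$. If $\Phi$ is an admissible forest, then $\Gamma/\Phi$ inherits a labelling. A half-edge already at $v_i$ keeps its label. A half-edge at another vertex $u$ of the component of $\Phi$ containing $v_i$ receives the label of the first half-edge of the path in $\Phi$ from $v_i$ to $u$. This rule is compatible with successive collapses.

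Let $Q_n(S)$ be the simplicial set whose $q$-simplices are the isomorphism classes of tuples
$$(\Gamma,\lambda,\Phi_1\subseteq\dots\subseteq\Phi_q),$$
with $\Gamma$ of type $n$ and each $\Phi_r$ admissible. The face $d_0$ collapses $\Phi_1$, and the other faces omit a forest. The construction is functorial in $S$. Applying it degreewise to simplicial sets $X=(X_1,\dots,X_k)$ gives a multisimplicial set, whose realization we write $Q_n(X)$.

A *marked tree* is a $P_n$-tree $T$ with trivial edge stabilizers and with vertices $\tilde *,\tilde v_1,\dots,\tilde v_k$ whose stabilizers are $1,G_1,\dots,G_k$. We require that the quotient, with the images of these vertices, is a graph of type $n$, and that the vertices over interior vertices have trivial stabilizer. Isomorphism classes of marked trees form a poset $K$, with $T\ge T'$ if $T'$ is obtained by collapsing the preimage of an admissible forest.

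**Lemma 2.1.** *The poset $K$ is contractible.*

*Proof.* The analogous poset $\bar K$ of minimal trees without basepoint is the spine of the outer space of $P_n$ relative to $G_1,\dots,G_k$. It is contractible by Guirardel and Levitt [GL].

If $*$ is not univalent, attach an edge at $*$ and move the basepoint to its free end. Otherwise do nothing. This defines a poset map $f$ with $f(T)\ge T$, so $K$ deformation retracts to the subposet $K'$ where $*$ is univalent.

An element of $K'$ amounts to a tree $\bar T\in\bar K$ and the vertex or edge of $\bar T$ at which the basepoint edge is attached. So $K'$ is the Grothendieck construction of the functor sending $\bar T$ to its poset of cells. These posets are contractible, whence $K'\simeq\bar K$. ∎

Let $X_i$ be a simplicial $K(G_i,1)$ with universal cover $\tilde X_i$. For a marked tree $T$, let $D(T)$ be the space of tuples $\theta=(\theta_i)$, where $\theta_i$ is a $G_i$-equivariant map from the set of edges at $\tilde v_i$ to $\tilde X_i$. This is a finite product of copies of the $\tilde X_i$, so it is contractible. The rule for inheriting labels makes $D$ a functor. By Lemma 2.1, the space
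$$Y_n=\operatorname{hocolim}_K D$$
is contractible.

An element $(w,\phi)$ of $Hol_n$ acts on $Y_n$ as follows. It precomposes the action on $T$ with $\phi^{-1}$, and it transports $\tilde v_i$ and $\theta_i$ by the original action of $\phi^{-1}(w_i)$.

**Lemma 2.2.** *We have $Y_n/Hol_n=Q_n(X)$. All stabilizers are finite, of order invertible in $\mathbb K$. Consequently*
$$H_*(Hol_n;\mathbb K)\cong H_*(Q_n(X);\mathbb K).$$

*Proof.* Work in a fixed simplicial degree. Passing to the quotient graph sends $(T,\theta)$ to a labelled graph, and this map is $Hol_n$-invariant.

Fix a labelled graph $(\Gamma,\lambda)$, and choose a lift to $\tilde X_i$ of the label of each half-edge. Let $\mathbf\Gamma$ be the graph of groups with $G_i$ at $v_i$ and trivial groups elsewhere. Consider pairs $(T,\theta)$ with an identification of their quotient with $(\Gamma,\lambda)$. In such a pair, each half-edge at $v_i$ has exactly one lift at $\tilde v_i$ carrying the chosen label. These lifts identify $T$ with the Bass–Serre tree of $\mathbf\Gamma$.

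The pairs therefore correspond bijectively to the following data:

- paths $\gamma_i$ from $*$ to $v_i$ in the fundamental groupoid of $\mathbf\Gamma$;
- an isomorphism $\mu:P_n\to\pi_1(\mathbf\Gamma,*)$ with $\mu(g)=\gamma_ig\gamma_i^{-1}$ for $g\in G_i$.

Such data exist because $\Gamma$ has rank $n$. The action of $Hol_n$ replaces $\mu$ by $\mu\phi^{-1}$ and $\gamma_i$ by $\mu\phi^{-1}(w_i)\gamma_i$, so it is simply transitive on them. This identifies the quotient, and it embeds each stabilizer in $Aut(\Gamma)$.

All univalent vertices of $\Gamma$ are distinguished, and hence fixed. So $Aut(\Gamma)$ acts faithfully on $H_1(\Gamma)=\mathbb Z^n$, and its order has no prime factor greater than $n+1$. ∎

Under this isomorphism, stabilization corresponds to adding a loop at $*$. If $X_i$ is the nerve of $G_i$, then $\prod Aut(G_i)$ acts on $Y_n$ compatibly with its action on $Hol_n$, so the isomorphism is equivariant.

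## 3. The splitting theorem

We prove the splitting for tuples of sets, naturally in the sets. Let
$$B(S)=\mathbb K[z_s: s\in S_1\sqcup\dots\sqcup S_k]/(z_s^2-z_s).$$
The squarefree monomials form a basis. Call a monomial *full* if it involves an element of every $S_i$. The full squarefree monomials of degree at most $m$ span a copy of $\mathbb K[E_m(S)]$, naturally in $S$.

Given a labelled graph, introduce a further idempotent variable $z_v$ for each interior vertex $v$. Assign to each half-edge $\ell$ the element
$$y_\ell=\begin{cases}1&\text{if $\ell$ is at } *,\\ z_{\lambda(\ell)}&\text{if $\ell$ is at some } v_i,\\ z_v&\text{if $\ell$ is at an interior vertex } v.\end{cases}$$
Let $\Delta_vf=f|_{z_v=1}-f|_{z_v=0}$, and define
$$Z(\Gamma,\lambda)=\Big(\prod_{v\text{ interior}}\Delta_v\Big)\prod_{\text{edges }\{\ell,\ell'\}}(y_\ell+y_{\ell'}-1)\ \in B(S).$$
For example, a tripod whose legs carry the variables $a,b,c$ contributes $abc-(a-1)(b-1)(c-1)$. The cubic terms cancel. Cancellations of this kind are the source of the relations in Theorem 1.2.

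Let $\zeta(\Gamma,\lambda)$ be the sum of the full terms of $Z(\Gamma,\lambda)$.

**Lemma 3.1.** *Let $\Gamma$ have type $n$.*

1. *$\zeta(\Gamma,\lambda)$ lies in $\mathbb K[E_{n+k}(S)]$ and is natural in $S$.*
2. *It is unchanged by collapsing an admissible forest or by adding a loop at $*$.*
3. *The sum of its coefficients is $1$.*

*Proof.* (1) Each edge factor has degree at most one. The operator $\Delta_v$ extracts the coefficient of $z_v$ from a squarefree polynomial, so it lowers degree. By equation (2), $Z$ has degree at most $n+k$. A map of labels substitutes variables, and this commutes both with $Z$ and with taking full terms.

(2) A loop at $*$ contributes the factor $1$. An admissible collapse is a composite of collapses of single non-loop edges, each having an interior endpoint $v$. Let $y$ be the element at the other end of such an edge, and let $f(z_v)$ be the product of the remaining edge factors. Since $y$ is idempotent,
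$$\Delta_v\big((z_v+y-1)f(z_v)\big)=yf(1)+(1-y)f(0)=f(y).$$
The right side is the product of edge factors for the collapsed graph with its inherited labelling.

(3) By naturality we may assume that each $S_i$ is a point $s_i$. Assign a value $0$ or $1$ to every variable. An edge factor vanishes unless its two ends have the same value. As $\Gamma$ is connected and $*$ has value $1$, the product vanishes unless all values are $1$, and then it equals $1$. Hence $Z=z_{s_1}\cdots z_{s_k}$. ∎

Write $C_*$ for normalized chains over $\mathbb K$. The lemma gives a natural, augmentation preserving chain map
$$\zeta:C_*(Q_n(S))\to\mathbb K[E_{n+k}(S)],$$
whose target is concentrated in dimension zero.

To construct a section, consider the Koszul complex
$$N(S)=\mathbb K[h,\delta_s]\otimes\Lambda[\xi_s],\qquad \partial\xi_s=\delta_s^2-h\delta_s,$$
where $s$ runs over $S_1\sqcup\dots\sqcup S_k$. The generators $h$ and $\delta_s$ have dimension $0$ and weight $1$. The generators $\xi_s$ have dimension $1$ and weight $2$. The full monomials of weight $m$ span a direct summand $N_m(S)$ of this complex.

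**Proposition 3.2.** *There is a natural, augmentation preserving chain map $\sigma:N_{n+k}(S)\to C_*(Q_n(S))$ such that $\zeta\sigma$ is a quasi-isomorphism. It carries multiplication by $h$ to stabilization.*

*Proof.* Define $\hat Q(S)$ as we defined $Q_n(S)$, but allow all ranks, and require only that each component of the graph contain a distinguished vertex. Define the *weight* of a graph to be the left side of (2).

Gluing two graphs along their $k+1$ distinguished vertices adds weights, and a union of admissible forests remains admissible. Since simplices are isomorphism classes, gluing makes $\hat Q(S)$ a simplicial commutative monoid. With the shuffle product, $C_*(\hat Q(S))$ is then a graded commutative differential algebra in which odd elements square to zero.

Send $h$ to a single loop at $*$. For $s\in S_i$, send $\delta_s$ to a single edge from $*$ to $v_i$, labelled $s$. Now consider the graph with one interior vertex, joined to $*$ by two edges and to $v_i$ by one edge labelled $s$. Collapsing the last edge gives $\delta_s^2$. Collapsing one of the first two gives $h\delta_s$. Send $\xi_s$ to the difference of these two $1$-simplices.

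This defines a weight preserving map of differential algebras $N(S)\to C_*(\hat Q(S))$, natural in $S$. The image of a full monomial involves only connected graphs. So the map restricts to $\sigma:N_{n+k}(S)\to C_*(Q_n(S))$.

The polynomials $\delta_s^2-h\delta_s$ are monic in distinct variables, so they form a regular sequence. Hence the homology of $N(S)$ is concentrated in dimension zero, with basis $h^a\prod_{s\in U}\delta_s$ for $a\ge0$ and $U$ finite. The homology of $N_m(S)$ thus has one basis element for each $U\in E_m(S)$. The edge $\delta_s$ has factor $1+z_s-1=z_s$, so $\zeta\sigma$ sends this basis element to $\prod_{s\in U}z_s$. ∎

*Proof of Theorem 1.1.* Apply $\sigma$ and $\zeta$ degreewise to the nerves of the $G_i$ and take total complexes. The composite remains a quasi-isomorphism. The middle complex computes $H_*(Hol_n;\mathbb K)$ by Lemma 2.2.

The functor $E_m$ is a colimit of finite products, so it commutes with geometric realization. The last complex therefore computes the homology of $E_{n+k}(BG_1,\dots,BG_k)$. The required maps are $\sigma_*(\zeta\sigma)_*^{-1}$ and $\zeta_*$. Their compatibilities follow from naturality, Lemma 3.1(2) and Proposition 3.2. ∎

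## 4. Relations among stable classes

We use the following results of Tuffley [T].

- The spaces $\exp_{2a+1}S^1$ and $\exp_{2a+2}S^1$ are both homotopy equivalent to $S^{2a+1}$.
- The inclusion of the first in the second has degree $\pm2$.
- A self-map of $S^1$ of degree $d$ induces a map of degree $d^{a+1}$ on each.

In this section $G_i=\mathbb Z$ and $X_i=S^1$ for all $i$. Write $Q=Q_n(X)$ and $E=E_{n+k}(X)$. The torus $\mathbb T=(S^1)^k$ acts on both by rotating the circles.

**Lemma 4.1.** *There is an isomorphism $H^*(A_{n,k};\mathbb K)\cong H^*_{\mathbb T}(Q;\mathbb K)$ carrying the $e_i$, up to sign, to the standard generators of $H^2(B\mathbb T;\mathbb K)$.*

*Proof.* Here $\tilde X_i=\mathbb R$. The group $\mathbb R^k$ acts freely on $Y_n$ by translating the maps $\theta_i$, and this action commutes with $Hol_n$. The central subgroup $\mathbb Z^k$ in (1) acts by the integer translations.

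So $Y_n/\mathbb Z^k\to Y_n/\mathbb R^k$ is an $A_{n,k}$-equivariant principal $\mathbb T$-bundle over a contractible space. Its Borel construction is the $\mathbb T$-bundle $BHol_n\to BA_{n,k}$ classified by the $e_i$, up to sign. Hence
$$H^*(A_{n,k};\mathbb K)\cong H^*_{A_{n,k}\times\mathbb T}(Y_n/\mathbb Z^k;\mathbb K)\cong H^*_{\mathbb T}(Q;\mathbb K),$$
where the second isomorphism follows from Lemma 2.2. ∎

**Lemma 4.2.** *The maps from $H^*(B\mathbb T;\mathbb K)$ to $H^*_{\mathbb T}(Q;\mathbb K)$ and to $H^*_{\mathbb T}(E;\mathbb K)$ have the same kernel.*

*Proof.* The standard simplicial circle is a cyclic set, whose realization is $S^1$ with its rotation action. Any functor of $S$, evaluated on $k$ such circles, is therefore a $k$-fold cyclic object.

For a $k$-fold cyclic chain complex $M$, let $HC_*(M)$ be its cyclic homology taken in all $k$ directions. This is invariant under degreewise quasi-isomorphism. For the chains on a $k$-fold cyclic set, it is naturally the $\mathbb T$-equivariant homology of the realization, by [L, Theorem 7.2.3] applied in each direction.

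Since $\sigma$ and $\zeta$ are natural in $S$, they are maps of $k$-fold cyclic complexes. By Proposition 3.2, $\zeta$ induces a surjection
$$H^{\mathbb T}_*(Q;\mathbb K)\to H^{\mathbb T}_*(E;\mathbb K).$$
By Lemma 3.1(3), $\zeta$ commutes with the augmentations to the constant object $\mathbb K$, whose cyclic homology is $H_*(B\mathbb T;\mathbb K)$. The two equivariant homology groups thus have the same image in $H_*(B\mathbb T;\mathbb K)$. Dualizing proves the lemma. ∎

*Proof of Theorem 1.2.* By the two lemmas, it suffices to find the kernel of $\mathbb K[e_1,\dots,e_k]\to H^*_{\mathbb T}(E;\mathbb K)$.

The stabilizer in $\mathbb T$ of a point $(U_1,\dots,U_k)$ is a product of cyclic groups, the $i$th having order dividing $|U_i|\le n+1$. So $H^*_{\mathbb T}(E;\mathbb K)=H^*(E/\mathbb T;\mathbb K)$. The space $E$ has dimension $n+k$, so $E/\mathbb T$ has dimension $n$. This proves the vanishing above dimension $n$.

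Now let $f$ be a nonzero homogeneous polynomial of cohomological dimension at most $n$, and let $e_1^{a_1}\cdots e_k^{a_k}$ be a monomial occurring in it. Since $\sum(2a_i+1)\le n+k$, the space $E$ contains $\prod_i\exp_{2a_i+1}S^1$.

The $i$th factor is homotopy equivalent to $S^{2a_i+1}$, and its equivariant cohomology vanishes above dimension $2a_i$ by the preceding argument. By the Gysin sequence this cohomology is $\mathbb K[e_i]/(e_i^{a_i+1})$. In the tensor product of these rings, the chosen monomial is nonzero and all other monomials of the same degree vanish. So $f$ has nonzero image. ∎

In particular, $H_n(A_{n-1,k};\mathbb Q)\to H_n(A_{n,k};\mathbb Q)$ fails to be surjective for every even $n\ge2$.

The restriction $p>n+1$ cannot be removed. Join $*$ to $v_1$ by $p$ edges with equally spaced labels, and join it to each other $v_i$ by one edge. This labelled graph has rank $p-1$ and no automorphisms, and rotation of the first circle by $1/p$ fixes its class. A lift to $Y_{p-1}$ therefore yields a $p$th root in $Hol_{p-1}$ of a generator of the first central $\mathbb Z$. Its image generates a subgroup $\mathbb Z/p\subset A_{p-1,k}$ on which $e_1$ is nonzero. So no power of $e_1$ vanishes mod $p$ when $n\ge p-1$.

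## 5. Unstable homology groups

All homology in this section is rational, and $j=\lfloor n/2\rfloor$.

*Proof of Theorem 1.3 (1).* Here $n=2j+1$. Let $\kappa$ generate $H_n(\exp_{n+1}S^1)$. Each $g\in G$ gives a map $S^1\to BG$, and hence a class
$$\kappa_g\in H_n(\exp_{n+1}BG).$$
It dies in $\exp_{n+2}BG$, because $\exp_{n+2}S^1\simeq S^{n+2}$.

By Tuffley's degree formula, a homomorphism $\alpha:G\to\mathbb Z$ sends $\kappa_g$ to $\alpha(g)^{j+1}\kappa$. The functions $\alpha\mapsto\alpha(g)^{j+1}$ span the homogeneous polynomials of degree $j+1$ in $b$ variables. So the $\kappa_g$ span a space of dimension at least $\binom{j+b}{j+1}$. Now apply Theorem 1.1. ∎

*Proof of Theorem 1.3 (2).* By the Kurosh subgroup theorem, every automorphism of $G*F_n$ takes $G$ to a conjugate. The centralizer of $G$ in $G*F_n$ is trivial, so there is an exact sequence
$$1\to Hol_n(G)\to Aut(G*F_n)\to Out(G)\to1.$$
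As $Out(G)$ is finite, $H_*(Aut(G*F_n))$ is the space of $Out(G)$-invariants in $H_*(Hol_n(G))$. This identification commutes with stabilization.

Choose $g$ and $\alpha$ with $\alpha(g)\ne0$. The class $\kappa_g$ depends only on the conjugacy class of $g$, so $\sum_{\tau\in Out(G)}\kappa_{\tau g}$ is well defined and invariant. The homomorphism $\alpha$ sends it to $\sum_\tau\alpha(\tau g)^{j+1}\kappa$. This is nonzero, since $j+1$ is even when $n\equiv3\pmod4$. By the equivariance in Theorem 1.1, we obtain a nonzero invariant class in $H_n(Hol_n(G))$ that dies after one stabilization. ∎

*Proof of Theorem 1.3 (3).* Filter the chains on $\bigcup_m\exp_mS^1$ by $m$. Over a field, a complex filtered by the natural numbers is determined up to filtered chain homotopy equivalence by the homology of its stages and the maps between them. By Tuffley's results, our complex is therefore filtered equivalent to the polynomial de Rham complex in one variable $x$. Here $x^a$ has dimension $2a$, the form $x^a\,dx$ has dimension $2a+1$, and both have filtration $2a+1$.

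The chains on $E_{n+k}(S^1,\dots,S^1)$ are equivalent to stage $n+k$ of the $k$th tensor power. This is the complex of differential forms in $k$ variables whose coefficients have degree at most $j$. By the Poincaré lemma, its reduced homology consists of the closed $i$-forms with homogeneous coefficients of degree $j$, for $1\le i\le k$. These lie in dimension $2j+i$. They form the Schur module of $\mathbb Q^k$ for the hook $(j+1,1^{i-1})$, which has dimension $\binom{j+k}{j+i}\binom{j+i-1}{j}$. Now apply Theorem 1.1. ∎

*Proof of Theorem 1.3 (4).* Let $St(c)\subset Aut(F_{n+1})$ be the stabilizer of $c=c_1$, and put $\bar A=A_{n,1}/Inn(F_{n+1})$. Then $St(c)\to\bar A$ is a central extension whose kernel is generated by conjugation by $c$. Its pullback to $A_{n,1}$ is (1), so its Euler class $\bar e$ pulls back to $\pm e_1$.

The fiber of $BA_{n,1}\to B\bar A$ is a graph of Euler characteristic $-n\neq0$. By the transfer [BG], the map $H^*(\bar A)\to H^*(A_{n,1})$ is injective. Theorem 1.2 now gives $\bar e^{\,j}\ne0$ and $\bar e^{\,j+1}=0$. The Gysin sequence
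$$H^{2j+1}(St(c))\to H^{2j}(\bar A)\xrightarrow{\ \bar e\ }H^{2j+2}(\bar A)$$
shows that $H^{2j+1}(St(c))\ne0$.

Finally, the permutation module on the orbit of $c$ is a direct summand of $\mathbb Q[F_{n+1}]$. The last assertion follows from Shapiro's lemma. ∎
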